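\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\z}{\mathbf z}
\newcommand{\f}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The horospherical logarithm law]{A short proof of the logarithm law for horospherical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Athreya and Margulis on cusp excursions of horospherical orbits in $G/\Gamma$, in all ranks. It uses Poincar\'e recurrence and the minors of a rational matrix, and needs no reduction theory.
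\end{abstract}

\maketitle

\section{Introduction}

On a hyperbolic surface of finite area with cusps, a typical geodesic or horocycle travels arbitrarily far from its starting point. A \emph{logarithm law} says how far it gets in a given time. Sullivan~\cite{Sullivan} found the law for geodesics on hyperbolic manifolds, and Kleinbock-Margulis~\cite{KM} extended it to diagonalizable flows on homogeneous spaces $G/\Gamma$.

Athreya-Margulis~\cite{AM1, AM} took up the unipotent case. The main theorem of~\cite{AM} concerns the horospherical subgroup $H$ expanded by a diagonalizable flow $\{a_t\}$ of speed $\nu$, and a bounded open set $B \subset H$. Its principal assertion is that, unless $a_{-t}x$ diverges, the pieces of orbit $a_tBa_{-t}x$ reach distance $(\nu - o(1))t$ from $x$ along a sequence of times.

The proof in~\cite{AM} starts from a dense set of points which escape to infinity at speed $\nu$. In higher rank these are supplied by Siegel sets and Leuzinger's work~\cite{Leuzinger} on a conjecture of Siegel. In rank one they are supplied by the reduction theory of Garland-Raghunathan~\cite{GR} and a lemma of Mostow~\cite{Mostow}. Direct arguments for related laws are known for hyperbolic surfaces and the space of lattices~\cite{Athreya}, and in negative curvature~\cite{AP}. We know of no other proof of the general theorem.

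The proof given here uses none of these results. It needs only \emph{one} escaping point for each time $t$, and has two steps.

\begin{enumerate}
\item \emph{Some point of a fixed compact set is carried by $a_t$ to depth $\nu t - O(1)$} (Proposition~\ref{escape}). In higher rank, this is because a non-zero minor of an integer matrix has absolute value at least $1$. In rank one, it is because $G/\Gamma$ is unbounded.

\item \emph{A bounded thickening of $By$, in the directions which $a_t$ does not expand, covers any given compact set} (Lemma~\ref{cover}). This follows from Poincar\'e recurrence and the connectedness of $G/\Gamma$.
\end{enumerate}

\subsection{Earlier work} The idea of thickening a piece of horosphere so that it catches an escaping point is that of~\cite{AM}, and we keep their proof of the upper bound. The facts behind both steps are also known. What we add is their arrangement, with proofs of a few lines each.

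In higher rank, step (1) is a special case of Siegel's conjecture, for which see~\cite{Ding, Ji, Leuzinger}. It is also a form of Hattori's theorem that endpoints of $\Q$-split flats are not horospherical limit points (\cite{Hattori}, see also~\cite{AvM}). Detecting escape by rational vectors in a representation is a standard device (see~\cite{Dani}), and our summation by parts is a matrix version of the formula for Busemann functions in terms of highest weight vectors (see~\cite[Theorem 3.5]{ST}). Step (2) is a uniform version of the density of parabolic orbits~\cite[Lemma 8.5]{Mostow}. The use of recurrence for such purposes goes back to Selberg.

We do not treat the other topic of~\cite{AM}, almost everywhere laws for one-parameter unipotent flows. There the sharp result is due to Kelmer-Yu~\cite{KY}.

\subsection{Organization} The theorem and our conventions are in \S\ref{results}. Step (1) occupies \S\ref{sec:escape}. Step (2) and the deduction of the theorem are in \S\ref{sec:horo}.

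\section{Statement of results}\label{results}

\subsection{Horospherical actions}\label{setting}

Throughout, $\Gamma$ is an irreducible non-uniform lattice in a connected semisimple Lie group $G$ with no compact factors. We write $X = G/\Gamma$, $o \in X$ for the identity coset, and $\mu$ for the invariant probability measure on $X$. The Killing form $\kappa$ and a Cartan involution $\theta$ give the inner product $-\kappa(Y, \theta Y')$ on the Lie algebra $\f g$. Let $d$ be the resulting right-invariant Riemannian distance on $G$, and also the quotient distance on $X$.

Let $a_t = \exp(t\z)$, with $0 \neq \z \in \f g$, be as in~\cite[\S2.1]{AM}. This means the following.

\begin{itemize}
\item If $G$ has $\R$-rank at least $2$, then $\Gamma$ is arithmetic~\cite[Chapter IX]{Margulis}. One takes $G = \G(\R)^{\circ}$ and $\Gamma = G \cap \G(\Z)$ for a semisimple $\Q$-group $\G \subset SL_m$, and $\{a_t\}$ is any one-parameter subgroup of a maximal $\Q$-split torus.

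\item If $G$ has $\R$-rank $1$, then $\Gamma$ need not be arithmetic, and we ask only that $\ad \z$ be diagonalizable over $\R$.
\end{itemize}

\noindent Put $\nu = \kappa(\z,\z)^{1/2}$ and
$$H = \{h \in G : a_{-t} h a_t \to e \mbox{ as } t \to +\infty\}.$$
Fix a non-empty bounded open set $B \subset H$, and let $B_t = a_{\log t} B a_{-\log t}$. For $x \in X$ define
$$\beta_t(x) = \sup_{b \in B_t} d(bx, x), \qquad \omega^-(x) = \limsup_{t \to +\infty} \frac{d(a_{-t}x, x)}{t}.$$
The trajectory $\{a_{-t}x\}_{t \geq 0}$ is \emph{non-divergent} if it lies in some fixed compact set at arbitrarily large times.

\begin{Theorem}[{\cite[Theorem 2.1]{AM}}]\label{main}
Every $x \in X$ satisfies
\begin{equation}\label{upper}
\limsup_{t \to \infty} \frac{\beta_t(x)}{\log t} \le \nu + \omega^-(x).
\end{equation}
Every $x \in X$ for which $\{a_{-t}x\}_{t \geq 0}$ is non-divergent satisfies
\begin{equation}\label{lower}
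\limsup_{t \to \infty} \frac{\beta_t(x)}{\log t} \geq \nu.
\end{equation}
\end{Theorem}

\begin{Cor}[{\cite[Corollary 2.2]{AM}}]\label{ae}
For $\mu$-almost every $x$,
$$\limsup_{t \to \infty} \frac{\beta_t(x)}{\log t} = \nu.$$
\end{Cor}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The error at return times is bounded. For compact $C \subset X$, Lemmas~\ref{lowerlemma} and~\ref{upperlemma} give $\beta_{e^t}(x) = \nu t + O(1)$, uniformly over all $x \in C$ and $t \geq 0$ with $a_{-t}x \in C$.

\item In~\cite{AM} the corollary is deduced from the logarithm law of~\cite{KM}. We will see that Birkhoff's theorem is enough.
\end{itemize}

\subsection{Conventions}\label{conventions}

The Lie theory we use is standard, see~\cite[Chapters V and VI]{Helgason}. Write $|g| = d(g,e)$. By right-invariance, $|gg'| \le |g| + |g'|$, $|g^{-1}| = |g|$, and
\begin{equation}\label{quotient}
d(x,y) = \min\{|g| : gy = x\} \qquad (x, y \in X).
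\end{equation}

We make two normalizations. First, $\Gamma$ contains a finite index subgroup of the center of $G$ (\cite[Chapter V]{Raghunathan}). Dividing by it does not change $X$, so we may assume that the center is finite. Second, some Cartan involution sends $\z$ to $-\z$, and it is conjugate to $\theta$ by some $g_0 \in G$. Using it in place of $\theta$ replaces $|g|$ by $|g_0^{-1} g g_0|$, which changes distances by at most $2|g_0|$. So we may assume $\theta \z = -\z$. Then $\|\z\| = \nu$, and $|a_t| \le \nu |t|$.

Let $K$ be the maximal compact subgroup determined by $\theta$, let $D = \max_{k \in K} |k|$, and let $\f s = \{Y \in \f g : \theta Y = -Y\}$. The operators $\Ad k$, $k \in K$, are orthogonal. The operators $\ad Y$, $Y \in \f s$, are symmetric with trace zero, and $\|Y\|^2 = \operatorname{tr}\big((\ad Y)^2\big)$. Every $g \in G$ has a Cartan decomposition $g = k \exp Y$ with $k \in K$ and $Y \in \f s$. Since $\|Y\|$ is the distance from $K$ to $Kg$ in the symmetric space $K \backslash G$,
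\begin{equation}\label{cartan}
\|Y\| \le |k \exp Y| \le \|Y\| + D.
\end{equation}

\section{Escaping trajectories}\label{sec:escape}

\begin{Prop}\label{escape}
There is a constant $c_0$ such that for every $t \geq 0$, some point $w$ of the compact set $Ko$ satisfies
$$d(a_t w, o) \geq \nu t - c_0.$$
\end{Prop}

\subsection{Proof in $\R$-rank at least 2}

We take $w = o$. By (\ref{quotient}), we must show that $|a_t \gamma| \geq \nu t - c_0$ for all $\gamma \in \Gamma$.

As $\{a_t\}$ lies in a $\Q$-split torus, $\f g$ has a rational basis of eigenvectors of $\ad \z$. Order it so that the eigenvalues are $\lambda_1 \geq \dots \geq \lambda_n$. In this basis the entries of $\Ad \gamma$ are fixed polynomials, with rational coefficients, in the entries of $\gamma$. So they lie in $\frac 1N \Z$ for an integer $N \geq 1$ independent of $\gamma$.

Write $a_t \gamma = k \exp Y$ as in (\ref{cartan}), and let $\sigma_1 \geq \dots \geq \sigma_n$ be the eigenvalues of $\ad Y$. For each $j$, the first $j$ rows of $\Ad \gamma$ are linearly independent. They therefore contain a non-zero $j \times j$ minor, whose absolute value is at least $N^{-j}$. Passing to $\Ad(a_t\gamma)$ multiplies this minor by $e^{t(\lambda_1 + \dots + \lambda_j)}$. The result is a matrix entry, in a fixed basis, of $\bigwedge^j \Ad(a_t \gamma)$, an operator of norm $e^{\sigma_1 + \dots + \sigma_j}$. Hence there is a $c$, independent of $t$ and $\gamma$, such that
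$$S_j := \sum_{i=1}^{j} (\sigma_i - t\lambda_i) \geq -c \qquad (1 \le j \le n).$$
Also $S_n = 0$, because $\ad Y$ and $\ad \z$ have trace zero. Now $\sum \lambda_i^2 = \nu^2$ and $\sum \sigma_i^2 = \|Y\|^2$, so Cauchy-Schwarz and summation by parts give
$$\nu \|Y\| - \nu^2 t \geq \sum_{i=1}^n \lambda_i(\sigma_i - t\lambda_i) = \sum_{j=1}^{n-1} (\lambda_j - \lambda_{j+1}) S_j \geq -c(\lambda_1 - \lambda_n).$$
Thus $|a_t \gamma| \geq \|Y\| \geq \nu t - c(\lambda_1 - \lambda_n)/\nu$. \qed\medskip

\noindent\textbf{Remark:} The argument sees only the adjoint action. Its conclusion also passes from a finite index subgroup to the whole lattice, since $|a_t \gamma \gamma_0| \geq |a_t \gamma| - |\gamma_0|$ for each coset representative $\gamma_0$. So nothing was lost by ignoring isogeny and commensurability in \S\ref{setting}.

\subsection{Proof in $\R$-rank 1}

The manifold $X$ is complete, connected and non-compact, so it has a point at distance exactly $\nu t$ from $o$. By (\ref{quotient}), this point is $go$ for some $g$ with $|g| = \nu t$. In rank one, $\Ad K$ is transitive on the unit sphere of $\f s$, so the Cartan decomposition can be written $g = k' a_s k$ with $k, k' \in K$ and $s \geq 0$. By (\ref{cartan}), $0 \le \nu(t - s) \le D$. Take $w = ko$. Then $a_t w = a_{t-s} (k')^{-1} go$ is within $2D$ of $go$, and so $d(a_t w, o) \geq \nu t - 2D$. \qed

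\section{Horospherical actions}\label{sec:horo}

\subsection{Lower bound}

\begin{lemma}\label{lowerlemma}
For each compact $C \subset X$ there is a constant $c_1$ such that, whenever $t \geq 0$ and $a_{-t}x \in C$,
$$\beta_{e^t}(x) \geq \nu t - c_1 - d(x,o).$$
\end{lemma}

We first describe the thickening. The Lie algebra of $H$ is the sum of the eigenspaces of $\ad \z$ with positive eigenvalue. Let $P$ be the connected Lie subgroup whose Lie algebra $\f p$ is the sum of the other eigenspaces. It contains $\{a_t\}$. The two Lie algebras are complementary, so the multiplication maps $P \times H \to G$ and $H \times P \to G$ are local diffeomorphisms, and hence open.

Let $P_R$ be the open subset of $P$ consisting of the points joined to $e$ by a path in $P$ of length less than $R$. For $t \geq 0$, the symmetric operator $\Ad a_t$ has norm at most $1$ on $\f p$. So conjugation by $a_t$ does not lengthen paths in $P$, and
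\begin{equation}\label{contract}
|a_t p a_{-t}| < R \qquad (p \in P_R,\ t \geq 0).
\end{equation}

Call $x \in X$ \emph{recurrent} if $a_{-n_i}x \to x$ for some integers $n_i \to +\infty$. By the Poincar\'e recurrence theorem, almost every point is recurrent. In particular, recurrent points are dense.

\begin{lemma}\label{cover}
For each compact $C \subset X$ there is an $R$ such that $C \subset P_R B y$ for all $y \in C$.
\end{lemma}

\noindent\textbf{Proof:} Fix $y \in X$, and let $Z = X \setminus PBy$. This set is closed and $P$-invariant, and $HZ = HPZ$ is open. Let $x \in HZ$ be recurrent, and choose $h \in H$ with $hx \in Z$. Then
$$Z \ni a_{-n_i} h x = (a_{-n_i} h a_{n_i})\, a_{-n_i} x \longrightarrow x,$$
so $x \in Z$. Such points $x$ are dense in $HZ$, so $HZ = Z$, and $Z$ is open as well as closed. Since $X$ is connected and $Z \neq X$, we conclude that $Z$ is empty. That is, $PBy = X$.

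It follows that the sets $\{(y,w) : w \in P_R B y\}$, which increase with $R$, cover $X \times X$. They are open, because $P_R B$ is open in $G$. So one of them contains $C \times C$. \qed\medskip

\noindent\textbf{Proof of Lemma~\ref{lowerlemma}:} Enlarge $C$ so that it contains $Ko$, and take $R$ from Lemma~\ref{cover}. Suppose $a_{-t}x \in C$, and let $w$ be the point given by Proposition~\ref{escape} for this $t$. Then $w = p b a_{-t} x$ for some $p \in P_R$ and $b \in B$, so
$$a_t w = (a_t p a_{-t})(a_t b a_{-t})\, x.$$
By (\ref{contract}), the point $(a_t b a_{-t})x \in B_{e^t}x$ is within $R$ of $a_t w$. Its distance from $x$ is therefore at least $\nu t - c_0 - R - d(x,o)$. \qed

\subsection{Upper bound}

\begin{lemma}\label{upperlemma}
For all $x \in X$ and $t \geq 0$,
$$\beta_{e^t}(x) \le \nu t + \sup_{b \in B} |b| + d(a_{-t}x, x).$$
\end{lemma}

\noindent\textbf{Proof:} By (\ref{quotient}), $d(a_t b a_{-t}x,\, a_{-t}x) \le |a_t b| \le \nu t + |b|$. Now apply the triangle inequality. \qed\medskip

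\noindent\textbf{Proof of Theorem~\ref{main}:} Divide the inequalities of Lemmas~\ref{upperlemma} and~\ref{lowerlemma} by $t$. Letting $t \to \infty$ in the first gives (\ref{upper}). Letting $t \to \infty$ in the second, along times at which $a_{-t}x$ lies in a fixed compact set, gives (\ref{lower}). \qed\medskip

\noindent\textbf{Proof of Corollary~\ref{ae}:} The function $f(x) = d(a_{-1}x, o) - d(x,o)$ satisfies $|f| \le \nu$. Its Birkhoff averages under $a_{-1}$ are $\big(d(a_{-n}x, o) - d(x,o)\big)/n$, so these converge for almost every $x$. If $x$ is also recurrent, the limit must be $0$. Then $\omega^-(x) = 0$, because $d(a_{-t}x,o)$ is Lipschitz in $t$. The trajectory of a recurrent point is non-divergent, so both parts of Theorem~\ref{main} apply. \qed

\end{document}
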